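\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ordRes}{\operatorname{ordRes}}
\newcommand{\MinResLoc}{\operatorname{MinResLoc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

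\begin{document}

\title[Resultants of compositions and of iterates]{Resultants of compositions and minimal resultants of iterates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the normalized resultant of a composition of two endomorphisms of $\bP^N$, with constants independent of the degrees. It follows that, over any non-archimedean field, the normalized resultant functions of an endomorphism of degree $d$ and of all its iterates agree up to the factor $4(N+1)$, and also up to a relative error $3d^{-1/(N+1)}$, whose exponent is optimal. As applications, we show that a semistable model of one high iterate is almost minimal for all later iterates, uniformly in the map, and we express the limit of the minimal resultants by the largest polydisks in the homogeneous filled Julia set. We also prove that iteration is a finite morphism of moduli spaces over $\bZ$, and we construct a height on those spaces that is invariant under iteration and has the Northcott property.
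\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $K$, complete for a non-trivial non-archimedean absolute value, and write $\cO_K$ for its valuation ring. Fix $N\ge1$ and put
\[
n:=N+1 .
\]
An endomorphism $\phi$ of $\bP^N$ of degree $d\ge1$ has a lift $\Phi=(\Phi_0,\dots,\Phi_N)\colon K^n\to K^n$ by forms of degree $d$ whose Macaulay resultant $\Res\Phi$ is non-zero. We give $K^n$ the maximum norm and set $\|\Phi\|:=\sup_{\|z\|\le1}\|\Phi(z)\|$; this is the largest absolute value of a coefficient of $\Phi$. The models of $\bP^N$ over $\cO_K$ obtained by linear changes of coordinates form the set
\[
\sB:=\GL(n,K)/K^\times\GL(n,\cO_K),
\]
which is dense in the Bruhat--Tits building and, for $N=1$, is the set of type II points of the Berkovich line. With $\Phi^M:=M^{-1}\circ\Phi\circ M$, the \emph{resultant function} of $\phi$ is
\[
\ordRes_\phi([M]):=nd^N\log\|\Phi^M\|-\log|\Res\Phi^M|\ \ge0,\qquad [M]\in\sB .
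\]
Its zeros are the models in which $\phi$ has good reduction. For $d>1$, the set where it is least is the \emph{minimal resultant locus} $\MinResLoc_\phi$.

For $N=1$, these objects are due to Rumely \cite{Ru15,Ru17}, who identified $\MinResLoc_\phi$ with the set of models having GIT-semistable reduction. In every dimension, that identification is due to Szpiro--Tepper--Williams \cite{STW} (one inclusion) and Gotou--Okuyama \cite{GO}. The behavior under iteration has been studied for $N=1$. Jacobs \cite{Ja} proved that $\ordRes_{\phi^j}$, suitably normalized, tends to the diagonal Arakelov--Green function. Nie and Okuyama \cite{NO} proved that for a polynomial of degree $d$ the locus $\MinResLoc_{\phi^j}$ is the same for all $j\ge d-1$, and Okuyama \cite{Ok} obtained a stationarity theorem for quadratic rational functions. Exact stationarity fails for certain Latt\`es maps \cite{JW}, and we shall see that it also fails for polynomial maps of the plane (Subsection \ref{sec:poly}).

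Our aim is to find a form of uniform stationarity that holds for every endomorphism, in every dimension and every characteristic. Upper bounds for the resultant function of an iterate are easy. The problem is to bound it from below, that is, to limit the cancellation that can occur in a composition. Set
\[
\rho(\phi):=\frac{\log\|\Phi\|}{d}-\frac{\log|\Res\Phi|}{nd^{n}},
\]
which does not depend on the lift. The same definitions of $\|\Phi\|$ (as a supremum) and of $\rho$ make sense over $\bC$. Put $c_K:=0$ and $c_{\bC}:=\log n$. Our first main result is the following.

\begin{thm}\label{thm:comp}
Let $\phi,\psi$ be endomorphisms of $\bP^N$ of degrees $d,e\ge1$ over $L\in\{K,\bC\}$. Then for every $\theta\in(0,1)$,
\[
\theta\bigl(\rho(\phi)-c_L\bigr)-\bigl((1-\theta)^{-N}-1\bigr)\frac{\rho(\psi)}{d}
\ \le\ \rho(\psi\circ\phi)\ \le\ \rho(\phi)+\frac{\rho(\psi)}d .
\]
\end{thm}

The point is that $e$ does not appear. The usual lower bound, which comes from the Nullstellensatz, has the coefficient $ne^N-1$ in front of $\rho(\psi)/d$, and it says nothing when $\psi$ is a high iterate of $\phi$.

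Let now $d>1$, and normalize the resultant function and its minimum by
\[
R_\phi:=\frac{\ordRes_\phi}{nd^N(d-1)},\qquad m(\phi):=\min_{\sB}R_\phi .
\]
The limit $R^\infty_\phi:=\lim_{j\to\infty}R_{\phi^j}$ exists on $\sB$ (Subsection \ref{sec:escape}), and is the same for $\phi$ and for its iterates. Our second main result says that $R_\phi$ is always comparable to this limit, and is close to it as soon as the degree is large.

\begin{thm}\label{thm:limit}
For every endomorphism $\phi$ of $\bP^N$ over $K$ of degree $d>1$,
\[
\max\Bigl\{\frac1{4n},\,1-3d^{-1/n}\Bigr\}\cdot R_\phi\ \le\ R_\phi^\infty\ \le\ R_{\phi^j}\ \le\ R_\phi\quad\text{on }\sB,\quad\text{for all }j\ge1 .
\]
\end{thm}

The error term is best possible up to its constant: for all $K$, $N$ and $d$, the number $3$ cannot be replaced by a number less than $1/3$ (Subsection \ref{sec:sharp}).

Our third main result concerns the minimal resultant loci. A \emph{polydisk} is a set $B=M\cO_K^n$ with $M\in\GL(n,K)$, and its volume is $\vol B:=|\det M|$. Thus $\sB$ is the set of polydisks up to scaling. Write $\cK_\Phi\subset K^n$ for the set of points with bounded $\Phi$-orbit. We give $\sB$ the metric
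\[
\delta([M],[M']):=\osc_{z\neq0}\ \log\bigl(\|M^{-1}z\|/\|M'^{-1}z\|\bigr),\qquad \osc:=\sup-\inf,
\]
which is the hyperbolic metric when $N=1$.

\begin{thm}\label{thm:loci}
Let $\phi$ be an endomorphism of $\bP^N$ over $K$ of degree $d>1$, and let $\Phi$ be a lift with $|\Res\Phi|=1$. Put $\varepsilon_j:=3d^{-j/n}$ and $m^\infty(\phi):=\inf_\sB R^\infty_\phi$.
\begin{enumerate}[{\em (i)}]
\item For every $j\ge1$ we have $m(\phi)/(4n)\le m(\phi^j)\le m(\phi)$ and
\[
(1-\varepsilon_j)\,m(\phi^j)\ \le\ m^\infty(\phi)=-\frac1n\log\sup_{B\subset\cK_\Phi}\vol B\ \le\ m(\phi^j),
\]
where $B$ ranges over polydisks.
\item If $\varepsilon_j<1$ and $\xi\in\MinResLoc_{\phi^j}$, then
\[
\ordRes_{\phi^l}(\xi)\le(1-\varepsilon_j)^{-2}\min_\sB\ordRes_{\phi^l}\quad\text{for every }l\ge j .
\]
\item The set $\bigcup_{j\ge1}\MinResLoc_{\phi^j}$ has diameter at most $8n^2d^Nm(\phi)$. The function $R_\phi^\infty$ extends continuously to the completion of $\sB$, and it is minimal at every accumulation point of a sequence $\xi_j\in\MinResLoc_{\phi^j}$.
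\end{enumerate}
\end{thm}

Part (ii) is the promised substitute for stationarity: a semistable model of $\phi^j$ is almost minimal for all later iterates, with an error depending only on $N$ and $\deg\phi^j$. We do not assert that the loci themselves converge in the metric $\delta$.

Next we turn to the moduli space $\sM^N_d$ of endomorphisms of $\bP^N$ of degree $d$, an affine scheme of finite type over $\bZ$. DeMarco \cite{De} proved that iteration is proper on $\sM^1_d(\bC)$. This extends as follows.

\begin{thm}\label{thm:finite}
For all $N\ge1$, $d>1$ and $j\ge1$, the morphism $\sM^N_d\to\sM^N_{d^j}$, $[\phi]\mapsto[\phi^j]$, of schemes over $\bZ$ is finite.
\end{thm}

Our final main result is global. For $\phi$ defined over a number field $k$, let $h(\phi):=\sum_vn_v\log\|\Phi\|_v$, where $n_v:=[k_v:\mathbb Q_v]/[k:\mathbb Q]$. This differs from the Weil height of the coefficient vector by at most $\log\binom{d+N}{N}$. For $d>1$, let $\hat h_\phi$ be the canonical height on $\bP^N(\Qb)$, and set
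\[
H(\phi):=\inf_M\frac{h(\phi^M)}{d-1},\qquad
\widehat H(\phi):=\inf_M\lim_{j\to\infty}\frac{h((\phi^M)^j)}{d^j},
\]
where $M$ ranges over $\GL(n,\Qb)$. Both are functions on $\sM_d^N(\Qb)$.

\begin{thm}\label{thm:height}
Let $\phi,\psi$ be endomorphisms of $\bP^N$ over $\Qb$ of degrees $d,e>1$.
\begin{enumerate}[{\em (i)}]
\item $h(\psi\circ\phi)\ge\theta e\,\bigl(h(\phi)-d\log n\bigr)-\bigl((1-\theta)^{-N}-1\bigr)h(\psi)$ for every $\theta\in(0,1)$.
\item If $\phi$ and $\psi$ commute, then $\widehat H(\phi)=\widehat H(\psi)$; in particular $\widehat H(\phi^j)=\widehat H(\phi)$. Moreover
\[
0\le\widehat H(\phi)\le H(\phi)\le4n\,\widehat H(\phi)+2\log n,
\]
and $\sM_d^N(\Qb)$ has only finitely many points of bounded degree and bounded $\widehat H$.
\item With $h$ also denoting the Weil height on $\bP^N(\Qb)$,
\[
\frac{h(\phi)}{d-1}\le4n\sup_{\bP^N(\Qb)}|\hat h_\phi-h|+(4n+2)\log n .
\]
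\end{enumerate}
\end{thm}

Kawaguchi and Silverman \cite{KS} proved an inequality of the type (iii) with constants depending on $N$ and $d$.

The proof of Theorem \ref{thm:comp} compares three bases of the space of forms of large degree. Bases built from the components of a map appear in the work of Baker \cite{Ba} and Looper \cite{Lo}. Lemma \ref{lem:det} below is an algebraic counterpart of the formula of DeMarco and Rumely \cite{DR} for the transfinite diameter of a pullback. The comparison itself is inspired by the relative volumes of norms of Boucksom--Eriksson \cite{BE} and by the $L^1$ geometry of Darvas \cite{Da}, although no result of those papers is used.

\subsection*{Organization of this paper}
Section \ref{sec:back} collects standard facts. Section \ref{sec:bases} computes the determinants of the bases attached to an endomorphism. Theorem \ref{thm:comp} is proved in Section \ref{sec:pf1}. Theorems \ref{thm:limit} and \ref{thm:loci} are proved in Section \ref{sec:pf2}, which also contains the two examples. Theorems \ref{thm:finite} and \ref{thm:height} are proved in Section \ref{sec:pf3}.

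\section{Background}\label{sec:back}

\subsection{Resultants}
\begin{fact}[\cite{Jo}]\label{fact:res}
The resultant of $n$ forms of degree $d$ in $X_0,\dots,X_N$ is a prime element of the polynomial ring over $\bZ$ in their coefficients. It is homogeneous of degree $d^N$ in the coefficients of each form. For $\nu\gg1$, each $X_i^\nu\Res\Phi$ lies in the ideal generated by the universal forms $\Phi_0,\dots,\Phi_N$. If $\Phi,\Psi$ have degrees $d,e$, then
\begin{equation}\label{eq:rescomp}
\Res(\Psi\circ\Phi)=(\Res\Psi)^{d^N}(\Res\Phi)^{e^n}.
\end{equation}
\end{fact}

Let $d>1$. By \eqref{eq:rescomp}, the number $c(\Phi):=\log|\Res\Phi|/(nd^N(d-1))$ satisfies $c(\Phi^j)=c(\Phi)$, and
\begin{equation}\label{eq:R}
R_{\phi^j}([M])=\frac{\log\|(\Phi^M)^j\|}{d^j-1}-\frac{\log|\det M|}{n}-c(\Phi)
=\frac{d^j}{d^j-1}\,\rho\bigl((\phi^M)^j\bigr).
\end{equation}

\subsection{The escape rate}\label{sec:escape}
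Let $d>1$, over $K$ or $\bC$. The function $u(z):=d^{-1}\log\|\Phi(z)\|-\log\|z\|$ is bounded for $z\ne0$. Hence
\[
G_\Phi(z):=\lim_{j\to\infty}d^{-j}\log\|\Phi^j(z)\|=\log\|z\|+\sum_{j\ge0}d^{-j}u(\Phi^j(z))
\]
converges uniformly. It satisfies $G_\Phi(\lambda z)=G_\Phi(z)+\log|\lambda|$ and $G_\Phi\circ\Phi=dG_\Phi$, and $\cK_\Phi=\{G_\Phi\le0\}$. Also
\begin{equation}\label{eq:sup}
\lim_{j\to\infty}\frac{\log\|\Phi^j\|}{d^j}=\sup_{\|z\|\le1}G_\Phi(z)\le\frac{\log\|\Phi\|}{d-1}.
\end{equation}
Over $K$, \eqref{eq:R} and \eqref{eq:sup} show that $R_\phi^\infty$ exists and that, for a polydisk $B=M\cO_K^n$,
\begin{equation}\label{eq:Rinf}
R^\infty_\phi([M])=\sup_BG_\Phi-\frac{\log\vol B}{n}-c(\Phi).
\end{equation}
If $\|\Phi\|=\|z\|=1$, then $|\Res\Phi|\le\|\Phi(z)\|\le1$ by Fact \ref{fact:res}. So $\osc u\le\ordRes_\phi([\mathrm{id}])/d$, and after a conjugation we obtain
\begin{equation}\label{eq:osc}
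\osc_{z\ne0}\bigl(G_\Phi(z)-\log\|M^{-1}z\|\bigr)\le nd^NR_\phi([M]).
\end{equation}

\subsection{Moduli spaces and semistable reduction}
Let $d>1$. The ring of $\SL_n$-invariant polynomials over $\bZ$ in the coefficients of $\Phi$ is generated by finitely many homogeneous $I_1,\dots,I_q$ of positive degree \cite{Se}. The scheme $\sM_d^N$ is the open subset $\{\Res\ne0\}$ of its $\operatorname{Proj}$. Every endomorphism is GIT-stable, and the points of $\sM_d^N$ over an algebraically closed field are the conjugacy classes \cite{Le,PST}.

\begin{fact}[cf.\ \cite{Bu}]\label{fact:ss}
The function $\ordRes_\phi$ attains its minimum on $\sB$, and
\[
\min_\sB\ordRes_\phi=\max_i\frac{nd^N}{\deg I_i}\log|I_i(\Phi)|-\log|\Res\Phi| .
\]
In particular, $m(\phi)$ is unchanged by an extension of $K$, and $m(\phi)=0$ if and only if $[\phi]\in\sM^N_d(\cO_K)$.
\end{fact}

We recall the reason. Scale $\Phi$ so that $\max_i|I_i(\Phi)|=1$. Then $\|\Phi^M\|\ge1$ for all $M\in\SL(n,K)$. The $\SL_n$-orbit of $\Phi$ is closed, by stability. The quotient map $(I_1,\dots,I_q)$ sends closed invariant sets to closed sets, also after base change \cite{Se,Al}. So the closure of the orbit in the affine space over $\cO_K$ meets the special fiber, and the orbit contains a $K$-point of norm at most $1$.

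\subsection{Mahler measure}
For $0\neq P\in\bC[X_0,\dots,X_N]$, let $\log\mathrm M(P)$ be the mean of $\log|P|$ on the unit torus, and let $\|P\|$ be the supremum of $|P|$ on the unit polydisk.

\begin{fact}[see \cite{Ph}]\label{fact:mahler}
The function $\mathrm M$ is multiplicative. The number $\mathrm M(P)$ is at most the $\ell^2$-norm of the coefficients of $P$, and at least the modulus of the lexicographically leading coefficient. If $P$ is a form of degree $d$, then its coefficient of $X^\alpha$ has modulus at most $\binom d\alpha\mathrm M(P)$, so that $\|P\|\le n^d\,\mathrm M(P)$.
\end{fact}

\section{Bases attached to an endomorphism}\label{sec:bases}

Let $L\in\{K,\bC\}$ and $S:=L[X_0,\dots,X_N]$. Let $S_k$ be the space of forms of degree $k$, and $r_k:=\dim S_k=\binom{k+N}N$.

Let $\Phi$ be a lift of an endomorphism of degree $d\ge1$. Its components form a regular sequence. So, over any field, $S/(\Phi_0,\dots,\Phi_N)$ has Hilbert series $(1-t^d)^n/(1-t)^n$, and $S$ is a free module over the polynomial ring $L[\Phi]:=L[\Phi_0,\dots,\Phi_N]$. A family $b=(b_i)$ of forms is an $L[\Phi]$-basis of $S$ exactly when it induces an $L$-basis of this quotient. For such a family,
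\[
\cB_k(\Phi,b):=\bigl\{\,b_i\Phi^\alpha:\ \deg b_i+d|\alpha|=k\,\bigr\},\qquad\Phi^\alpha:=\Phi_0^{\alpha_0}\cdots\Phi_N^{\alpha_N},
\]
is a basis of $S_k$. Let $D_k(\Phi,b)$ be its determinant with respect to the monomial basis; it is defined up to sign.

\begin{lemma}\label{lem:det}
For fixed $\Phi$ and $b$, as $k\to\infty$,
\[
\log|D_k(\Phi,b)|=\frac{kr_k}{nd^n}\log|\Res\Phi|+O(r_k).
\]
\end{lemma}

\begin{proof}
Let $\mathbf\Phi$ be the universal $n$-tuple of forms of degree $d$, and let $A$ be the ring generated over $\bZ$ by its coefficients and $1/\Res\mathbf\Phi$. This is a unique factorization domain, and its units are $\pm(\Res\mathbf\Phi)^\nu$, $\nu\in\bZ$, by Fact \ref{fact:res}.

Let $E_p$ be the degree $p$ part of $A[X]/(\mathbf\Phi_0,\dots,\mathbf\Phi_N)$. It vanishes for $p>n(d-1)$. It is finitely generated and has constant fiber dimension over the Noetherian domain $A$, so it is projective. As $A$ is factorial, $\det E_p$ is free. Choose a generator $\epsilon_p$ of $\det E_p$ and a splitting $\sigma\colon E_p\to A[X]_p$. The map
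\[
\bigoplus_{p+d|\alpha|=k}E_p\longrightarrow A[X]_k,\qquad(x_{p,\alpha})\longmapsto\sum\sigma(x_{p,\alpha})\,\mathbf\Phi^\alpha,
\]
is an isomorphism on every fiber. So its determinant, with respect to the $\epsilon_p$ and the monomials, is a unit $\pm(\Res\mathbf\Phi)^{\nu_k}$, where $\nu_k$ depends only on $N,d,k$.

Specialize $\mathbf\Phi$ to $\Phi$. If $\deg b_i=p$ and $\bar b_i$ is its class in $E_p\otimes L$, then $b_i-\sigma(\bar b_i)$ is an $L[\Phi]$-combination of elements of $\sigma(E_{p'}\otimes L)$ with $p'<p$. Hence $\cB_k(\Phi,b)$ is block triangular with respect to the above direct sum. Let $\delta_p\in L^\times$ be the determinant of $(\bar b_i)_{\deg b_i=p}$ with respect to $\epsilon_p$; it does not depend on $k$. Then
\[
D_k(\Phi,b)=\pm(\Res\Phi)^{\nu_k}\prod_{p+d|\alpha|=k,\ E_p\ne0}\delta_p .
\]
The product has at most $r_k$ factors, so
\begin{equation}\label{eq:nu}
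\log|D_k(\Phi,b)|=\nu_k\log|\Res\Phi|+O(r_k).
\end{equation}

To find $\nu_k$, fix $\lambda\in L^\times$ with $|\lambda|\ne1$. The family $b$ also serves for $\lambda\Phi$. Every member of $\cB_k(\Phi,b)$ has $|\alpha|=k/d+O(1)$, so
\[
\log|D_k(\lambda\Phi,b)|-\log|D_k(\Phi,b)|=\frac{kr_k}d\log|\lambda|+O(r_k).
\]
By \eqref{eq:nu}, the left side is also $\nu_k\,nd^N\log|\lambda|+O(r_k)$. Thus $\nu_k=kr_k/(nd^n)+O(r_k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:pf1}

Choose lifts with $\Res\Phi=\Res\Psi=1$. Then $\Res(\Psi\circ\Phi)=1$ by \eqref{eq:rescomp}, so that
\[
\log\|\Phi\|=d\rho(\phi),\qquad\log\|\Psi\|=e\rho(\psi),\qquad\log\|\Psi\circ\Phi\|=de\,\rho(\psi\circ\phi).
\]
The upper bound follows from $\|\Psi\circ\Phi\|\le\|\Psi\|\,\|\Phi\|^e$. We prove the lower bound. In this section, the implied constants do not depend on $k$, and $r:=r_k$.

\subsection{Three bases}
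Choose homogeneous bases $b=(b_i)$ of $S$ over $L[\Phi]$ and $(b'_t)$ of $S$ over $L[\Psi]$. Then $(b'_t\circ\Phi)$ is a basis of $L[\Phi]$ over $L[\Psi\circ\Phi]$. So $b'':=(b_i\cdot(b'_t\circ\Phi))_{i,t}$ is a basis of $S$ over $L[\Psi\circ\Phi]$. Consider the following bases of $S_k$:
\[
\cA:=\{\text{monomials}\},\qquad\cB:=\cB_k(\Phi,b),\qquad\cC:=\cB_k(\Psi\circ\Phi,b'').
\]
By Lemma \ref{lem:det},
\begin{equation}\label{eq:dets}
\text{the determinant of any of these bases in any other has modulus }\exp(O(r)).
\end{equation}
Each basis defines a norm on $S_k$ and on its exterior powers, namely the maximum norm of the coordinates if $L=K$, and their $\ell^2$-norm if $L=\bC$. We write $\|\cdot\|_\cA$, $\|\cdot\|_\cB$, $\|\cdot\|_\cC$. Each satisfies $\|\omega\wedge v\|\le\|\omega\|\,\|v\|$ for $v\in S_k$. The $\cA$-norm of a form is at most its supremum on the unit polydisk.

A member of $\cC$ can be written in two ways,
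\[
v=b_i\cdot(b'_t\circ\Phi)\cdot(\Psi\circ\Phi)^\beta=b_i\cdot\bigl((b'_t\Psi^\beta)\circ\Phi\bigr),\qquad de|\beta|=k+O(1).
\]
The first expression bounds the supremum of $v$ on the unit polydisk. The second shows that the non-zero $\cB$-coordinates of $v$ are the coefficients of the form $b'_t\Psi^\beta$. Therefore
\begin{equation}\label{eq:Cbounds}
\log\|v\|_\cA\le k\rho(\psi\circ\phi)+O(1),\qquad\log\|v\|_\cB\le\frac kd\,\rho(\psi)+O(1)\qquad(v\in\cC).
\end{equation}

\subsection{A test multivector}
Choose a component $\Phi_a$ with $\|\Phi_a\|=\|\Phi\|$. Put $\mu:=\lfloor\theta k/d\rfloor$, $l:=k-\mu d$, $s:=r_l$, and
\[
\omega:=\bigwedge_{|\alpha|=l}\bigl(\Phi_a^\mu X^\alpha\bigr)\in\textstyle\bigwedge^sS_k,
\]
where $\Phi_a^\mu$ is the $\mu$-th power of the form $\Phi_a$.

\begin{claim}
We have $\log\|\omega\|_\cA\ge s\mu d\,(\rho(\phi)-c_L)$ and $\log\|\omega\|_\cB=O(r)$.
\end{claim}

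\begin{proof}
Multiplication by $\Phi_a^\mu$ maps the set $\cB_l(\Phi,b)$ injectively into the set $\cB$. Hence $\|\omega\|_\cB=|D_l(\Phi,b)|^{-1}$, and Lemma \ref{lem:det} gives the second assertion.

Let $L=K$. Divide $\Phi_a$ by a scalar of modulus $\|\Phi\|$. Then the $s$ factors of $\omega$ have integral coefficients, and their reductions are linearly independent because the polynomial ring over the residue field is a domain. Thus $\|\omega\|_\cA=\|\Phi\|^{s\mu}$.

Let $L=\bC$. Apply the Gram--Schmidt process to the factors of $\omega$, in increasing lexicographic order. It gives $\|\omega\|_\cA=\prod_\alpha\|\Phi_a^\mu Q_\alpha\|_\cA$, where each $Q_\alpha$ has leading coefficient $1$. By Fact \ref{fact:mahler}, each factor is at least $\mathrm M(\Phi_a)^\mu\ge(n^{-d}\|\Phi\|)^\mu$.
\end{proof}

\subsection{Conclusion}
By \eqref{eq:Cbounds}, the identity map from $(S_k,\|\cdot\|_\cC)$ to $(S_k,\|\cdot\|_\cA)$ has operator norm at most $\exp(k\rho(\psi\circ\phi)+O(\log k))$. Passing to the $s$-th exterior power,
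\begin{equation}\label{eq:AC}
\log\|\omega\|_\cA\le\log\|\omega\|_\cC+sk\,\rho(\psi\circ\phi)+O(r\log k).
\end{equation}
On the other hand, each $\cC$-coordinate of $\omega$ has modulus $\|\omega\wedge v_1\wedge\dots\wedge v_{r-s}\|_\cC$, where $v_1,\dots,v_{r-s}$ are the complementary members of $\cC$. This is a multivector of top degree. By \eqref{eq:dets}, its $\cC$-norm is $\exp(O(r))$ times its $\cB$-norm, and the latter is at most $\|\omega\|_\cB\prod_i\|v_i\|_\cB$. There are at most $2^r$ coordinates, so \eqref{eq:Cbounds} gives
\begin{equation}\label{eq:CB}
\log\|\omega\|_\cC\le\log\|\omega\|_\cB+(r-s)\frac kd\,\rho(\psi)+O(r).
\end{equation}
The Claim, \eqref{eq:AC} and \eqref{eq:CB} yield
\[
s\mu d\,\bigl(\rho(\phi)-c_L\bigr)\le sk\,\rho(\psi\circ\phi)+(r-s)\frac kd\,\rho(\psi)+O(r\log k).
\]
Divide by $sk$ and let $k\to\infty$. Since $\mu d/k\to\theta$ and $r/s\to(1-\theta)^{-N}$, the lower bound follows. \qed

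\section{Proofs of Theorems \ref{thm:limit} and \ref{thm:loci}}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm:limit}}
We have $\|\Phi^j\|\le\|\Phi\|^{(d^j-1)/(d-1)}$, and the same holds for every conjugate. So \eqref{eq:R} gives $R_{\phi^j}\le R_\phi$, and hence $R^\infty_\phi\le R_\phi$. Applied to $\phi^j$, the last inequality reads $R_\phi^\infty\le R_{\phi^j}$.

For the remaining inequality, first work over $L\in\{K,\bC\}$. Put $\rho^\infty:=\lim_j\rho(\phi^j)$, which exists by \eqref{eq:rescomp} and \eqref{eq:sup}. Take $\psi=\phi^j$ in Theorem \ref{thm:comp} and let $j\to\infty$. This gives
\begin{equation}\label{eq:key}
\frac d{d-1}\bigl(\rho(\phi)-c_L\bigr)\le\kappa(\theta)\,\rho^\infty,\qquad\kappa(\theta):=\frac{d-1+(1-\theta)^{-N}}{(d-1)\,\theta}.
\end{equation}
Over $K$, applying \eqref{eq:key} to all conjugates of $\phi$ shows that $R_\phi\le\kappa(\theta)R^\infty_\phi$ on $\sB$. Both functions are non-negative.

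For $\theta=1/n$ we have $(1-\theta)^{-N}=(1+1/N)^N<3$, so
\begin{equation}\label{eq:4n}
\kappa(1/n)\le n\,\frac{d+2}{d-1}\le4n.
\end{equation}
For $\theta=1-t$ with $t:=d^{-1/n}$, we have $(1-\theta)^{-N}=dt$. So $\kappa(\theta)\le(1+2t)/(1-t)$, and $1/\kappa(\theta)\ge1-3t$. \qed

\subsection{Proof of Theorem \ref{thm:loci}}
Theorem \ref{thm:limit}, applied to $\phi^j$, gives
\begin{equation}\label{eq:j}
(1-\varepsilon_j)R_{\phi^j}\le R_\phi^\infty\le R_{\phi^j}\quad\text{on }\sB.
\end{equation}

(i) The inequalities follow by taking infima in Theorem \ref{thm:limit} and in \eqref{eq:j}. Here $c(\Phi)=0$. Represent $\xi\in\sB$ by a polydisk $B$ of volume $1$. By \eqref{eq:Rinf}, $\lambda B\subset\cK_\Phi$ if and only if $\log|\lambda|\le-R_\phi^\infty(\xi)$. Since $\vol(\lambda B)=|\lambda|^n$ and $|K^\times|$ is dense in $\mathbb R_{>0}$, the formula for $m^\infty(\phi)$ follows.

(ii) Since $\varepsilon_l\le\varepsilon_j$, \eqref{eq:j} and (i) give
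\[
(1-\varepsilon_j)^2R_{\phi^l}(\xi)\le(1-\varepsilon_j)R^\infty_\phi(\xi)\le(1-\varepsilon_j)\,m(\phi^j)\le m^\infty(\phi)\le m(\phi^l).
\]

(iii) If $\xi\in\MinResLoc_{\phi^j}$, then $R_\phi(\xi)\le4nR^\infty_\phi(\xi)\le4n\,m(\phi^j)\le4n\,m(\phi)$. By \eqref{eq:osc}, $\delta(\xi,\xi')\le nd^N(R_\phi(\xi)+R_\phi(\xi'))$ for all $\xi,\xi'\in\sB$. This bounds the diameter.

If $|\det M|=|\det M'|=1$, then the function $\log(\|M^{-1}z\|/\|M'^{-1}z\|)$ has supremum $\ge0$ and infimum $\le0$. So its modulus is at most $\delta([M],[M'])$, and $R_\phi^\infty$ is $1$-Lipschitz by \eqref{eq:Rinf}. Finally, $m^\infty(\phi)\le R^\infty_\phi(\xi_j)\le m(\phi^j)\to m^\infty(\phi)$. \qed

\subsection{Optimality of the exponent}\label{sec:sharp}
Let $d>1$ and $\mu:=\lfloor d^{N/n}\rfloor$, so that $1\le\mu<d$. Pick $\pi\in K$ with $\Lambda:=-\log|\pi|>0$. Since the residue field is infinite, there is a linear form $\ell=\sum_{i=1}^Na_iX_i$ such that the sum of every non-empty subfamily of the $a_i$ is a unit. Set
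\[
\Phi_0:=X_0^{d-\mu}(\ell+\pi X_0)^\mu,\qquad\Phi_i:=\pi X_i^\mu(X_i-X_0)^{d-\mu}\quad(1\le i\le N).
\]
Then $\|\Phi\|=1$. The common zeros of $\Phi_1,\dots,\Phi_N$ are the points $(1,\eta)$ with $\eta\in\{0,1\}^N$. The point with $\eta=0$ has multiplicity $\mu^N$, and $\Phi_0=\pi^\mu$ there. At the other points $\Phi_0$ is a unit. Poisson's formula gives $-\log|\Res\Phi|=(Nd^N+\mu^n)\Lambda$. Since $\mu^n\le d^N$, at $\xi:=[\mathrm{id}]$ we have
\[
0<R_\phi(\xi)\le\frac{\Lambda}{d-1}.
\]
Every component of $\Phi\circ\Phi$ is divisible by $\pi^\mu$ in $\cO_K[X]$. So by \eqref{eq:R},
\[
R^\infty_\phi(\xi)\le R_{\phi^2}(\xi)\le R_\phi(\xi)-\frac{\mu\Lambda}{d^2-1}\le\Bigl(1-\frac\mu{d+1}\Bigr)R_\phi(\xi)\le\Bigl(1-\frac13d^{-1/n}\Bigr)R_\phi(\xi).
\]

\subsection{A polynomial map whose loci are not stationary}\label{sec:poly}
Let $0<|\pi|<1$ and $Q(y):=y^2+\pi y^3$. The polynomial map
\[
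P(x,y):=(x^3,Q(y))
\]
extends to an endomorphism of $\bP^2$. We show that \emph{no point of $\sB$ lies in $\MinResLoc_{P^j}$ for infinitely many $j$.} By Fact \ref{fact:ss} we may enlarge $K$ so that $|K^\times|=\mathbb R_{>0}$.

We begin with two properties of $Q$. Write $Q(a+y)-Q(a)=c_1y+c_2y^2+\pi y^3$, where $c_2=1+3\pi a$ and $c_1=a(1+c_2)$. Then $|c_2|\ge1$ or $|c_1|\ge1/|\pi|$. Consequently:
\begin{enumerate}[(a)]
\item $Q$ strictly increases the radius of every disk of radius $>1$;
\item a disk containing a whole fiber of $Q$ has radius at least $1/|\pi|$.
\end{enumerate}

Take the lift $\Phi(X,Z,Y)=(X^3,\Psi(Z,Y))$, where $\Psi(Z,Y):=(Z^3,ZY^2+\pi Y^3)$. Then $\cK_\Phi=\cO_K\times\cK_\Psi$. The map $\Psi$ sends $\{|Z|\le|\pi|^{1/6},\,|Y|\le|\pi|^{-1/3}\}$ into $\{|Z|\le|\pi|^{1/2},\,|Y|\le|\pi|^{-1/2}\}$, and sends the latter set into itself. So $\cK_\Psi$ contains a polydisk of volume $|\pi|^{-1/6}>1$.

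Suppose that $\xi\in\MinResLoc_{P^j}$ for infinitely many $j$, and fix one such $j$. By Theorem \ref{thm:loci}, $\xi$ minimizes $R_P^\infty$, so it is represented by a polydisk $B\subset\cK_\Phi$ of maximal volume. Let $B'$ be the projection of $B$ to the $(Z,Y)$-plane. By maximality, $B=\cO_K\times B'$, $\sup_{B'}G_\Psi=0$, and $\vol B'>1$.

We have $\Psi^j(B')\subset B'$. Otherwise $\Psi^j$ would have norm $>1$ in a basis of $B'$. Enlarging the factor $\cO_K$ of $B$ slightly would then leave the norm of $\Phi^j$ unchanged and increase the volume, so it would decrease $R_{P^j}$ by \eqref{eq:R}.

Choose a basis of $B'$ of the form $\lambda(1,a)$, $\lambda(0,b)$. Then $|\lambda|\le1$ and $\vol B'=|\lambda^2b|$. In this basis, with $D:=3^j$, the map $\Psi^j$ is
\[
\Bigl(\lambda^{D-1}Z^D,\ \ \lambda^{D-1}Z^D\,\frac{Q^j(a+bY/Z)-a}{b}\Bigr),
\]
and it has integral coefficients. Let $\Delta$ be the closed disk with center $a$ and radius $|b|$.

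If $|\lambda|=1$, then $Q^j(\Delta)\subset\Delta$, and (a) gives $\vol B'=|b|\le1$.

If $|\lambda|<1$, then the coefficient $(\lambda b)^{D-1}\pi^{(D-1)/2}$ of $Y^D$ in the second component is a unit. Indeed, otherwise $\Psi^{2j}$ would have norm $<1$ in this basis, and $\sup_{B'}G_\Psi<0$ by \eqref{eq:sup}. Hence $|\lambda b|^2=1/|\pi|$, and all solutions of $Q^j(y)=a$ lie in $\Delta$. By (b), $\vol B'=|\lambda b|^2/|b|\le1$.

Both cases contradict $\vol B'>1$. \qed

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:height}}\label{sec:pf3}

\subsection{Proof of Theorem \ref{thm:finite}}
Iteration commutes with conjugation, so it induces a morphism between these two affine schemes of finite type over $\bZ$. It suffices to show that this morphism is proper.

Let $\cO$ be a discrete valuation ring with fraction field $k$, and let $x\in\sM_d^N(k)$ have its image in $\sM^N_{d^j}(\cO)$. Embed $k$ isometrically in a complete algebraically closed field $K$, and write $x=[\phi]$ with $\phi$ defined over $K$. By Fact \ref{fact:ss}, $m(\phi^j)=0$. By Theorem \ref{thm:loci}(i), $m(\phi)=0$. So $x\in\sM_d^N(\cO_K)$, again by Fact \ref{fact:ss}. As $\sM_d^N$ is affine and $\cO_K\cap k=\cO$, we get $x\in\sM_d^N(\cO)$. The valuative criterion finishes the proof. \qed

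\subsection{Proof of Theorem \ref{thm:height}}
Let $\rho_v$ denote $\rho$ computed at the place $v$. The product formula gives $\sum_vn_v\rho_v(\phi)=h(\phi)/d$, and the weights $n_v$ of the archimedean places add up to $1$. Summing Theorem \ref{thm:comp} over all places and multiplying by $de$ proves (i).

At all but finitely many $v$ we have $\|\Phi\|_v=|\Res\Phi|_v=1$. At those places $\|\Phi^j\|_v=1$ for every $j$, and $G_{\Phi,v}=\log\|\cdot\|_v$. So by \eqref{eq:sup} the limit
\[
h^\infty(\phi):=\lim_{j\to\infty}\frac{h(\phi^j)}{d^j}=\sum_vn_v\sup_{\|z\|_v\le1}G_{\Phi,v}(z)
\]
exists, and $0\le h^\infty(\phi)\le h(\phi)/(d-1)$. Summing \eqref{eq:key} with $\theta=1/n$ over all places and using \eqref{eq:4n}, we get
\begin{equation}\label{eq:global}
\frac{h(\phi)}{d-1}\le4n\,h^\infty(\phi)+2\log n.
\end{equation}

(ii) Taking infima over the conjugates of $\phi$ gives the stated inequalities. The point $[\phi]\in\sM_d^N(\Qb)$ has Weil height $O_{N,d}(h(\phi^M)+1)$ for every $M$, since its coordinates are quotients of fixed invariant forms. The finiteness therefore follows from Northcott's theorem.

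Suppose that $\phi$ and $\psi$ commute. Since $e>1$, we can rescale $\Phi$ so that $\Phi\circ\Psi=\Psi\circ\Phi$. Then $G_{\Phi,v}\circ\Psi=eG_{\Phi,v}$. As $G_{\Phi,v}-\log\|\cdot\|_v$ is bounded, it follows that $G_{\Phi,v}=G_{\Psi,v}$ for every $v$. Hence $h^\infty(\phi^M)=h^\infty(\psi^M)$ for all $M$, and $\widehat H(\phi)=\widehat H(\psi)$.

(iii) We have $\hat h_\phi-h=\sum_vn_v(G_{\Phi,v}-\log\|\cdot\|_v)$, averaged over Galois conjugates. This is a finite sum of continuous functions on the analytifications of $\bP^N$. Take a generic sequence $(x_i)$ of torsion points of $\mathbb G_m^N\subset\bP^N$, so that $h(x_i)=0$. Their Galois orbits equidistribute to the Haar measure of the unit torus at the archimedean places \cite{Bi}, and to the Gauss point at the other places \cite{CL}.

At the Gauss point, $G_{\Phi,v}-\log\|\cdot\|_v$ equals $\sup_{\|z\|_v\le1}G_{\Phi,v}$. At an archimedean place, its mean on the torus is at least $\sup_{\|z\|_v\le1}G_{\Phi,v}-\log n$. This follows from Fact \ref{fact:mahler}, applied to the components of $\Phi^j$, by letting $j\to\infty$. Thus
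\[
\sup|\hat h_\phi-h|\ge\lim_{i\to\infty}\hat h_\phi(x_i)\ge h^\infty(\phi)-\log n,
\]
and \eqref{eq:global} gives (iii). \qed

\end{document}
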